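\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\tl}{\widetilde}
\newcommand{\x}{\times}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\N}{N_\tau}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}

\begin{document}

\title[Base change for $U(1,1)(F_0)$]{A short proof of explicit base change for
the very cuspidal representations of $U(1,1)(F_0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50, Secondary: 11F70}

\begin{abstract}
Let $F_0$ be a $p$-adic field, $p$ odd. We give a short proof of L.~Blasco's
description by types of the stable and labile base changes of the very cuspidal
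representations of $U(1,1)(F_0)$. The type of the base change is read off from
three traces, all obtained by integrating the character identity over a
pro-$p$ group.
\end{abstract}
\maketitle

This note returns to the main theorem of L.~Blasco's paper
\cite[Th\'eor\`eme 4.5]{Bl3}. Let $F/F_0$ be a quadratic extension of $p$-adic
fields, $p$ odd. From a type for a very cuspidal representation $\pi$ of
$U(1,1)(F_0)$, that theorem produces types for the two base changes of $\pi$ to
$GL_2(F)$. We prove it again, in every level and for every residue field. The
endoscopic packets are the object of a separate result of \cite{Bl3} and are not
considered here.

\smallskip

The original proof constructs a candidate and checks the character identity for
it. This takes a computation of the characters of extended Heisenberg
representations, a stability criterion drawn in part from the theory of
distinguished representations, and a case by case matching of ordinary and
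twisted conjugacy classes which continues that of \cite{Bl2}.

We go in the opposite direction and need none of these steps. The stable base
change $\Pi$ is known to exist \cite{Ro}. We consider one isotypic subspace
$\Lambda$ of $\Pi$, and twisted elements $\delta$ of order prime to $p$ which
preserve it. The trace of $\delta$ on $\Lambda$ is an integral of the character
of $\pi$ over a subgroup of the centralizer of $\delta$, and three kinds of
centralizers suffice:
\begin{enumerate}
\item for $U(1,1)(F_0)$, the integral is the dimension of the type of $\pi$, so
that $\Lambda\neq0$;
\item for the compact unitary group, it is the negative of a multiplicity, and
this sign accounts for the twists in the theorem;
\item for a torus, it is a value of the character of the type of $\pi$.
\end{enumerate}
Besides the construction of the cuspidal representations, we use the existence
of base change, the local integrability of characters, and the existence of the
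Jacquet--Langlands correspondence for $GL_2$. Nothing is assumed about the
effect of either correspondence on types or on levels.

\smallskip

Other approaches are known. J.~Adler and J.~Lansky study level $0$ \cite{AL}.
C.~Blondel and G.~K.-F.~Tam treat case (ii) of the theorem and its analogues in
higher rank through Hecke algebras of covers and reducibility points \cite{BT}.
M.~Oi proves twisted character identities for toral representations, for large
$p$, from a twisted character formula \cite{Oi2}. One could also reduce to
$GL_2$ and quote the explicit tame Langlands correspondence \cite[\S34]{BH2},
which moves the determination of the signs into that result.

\smallskip

Section \ref{packets} describes the representations and their packets. The three
traces are computed in \ref{three}, and the theorem is stated in \ref{main} and
proved immediately afterwards. The last section, which is independent of the
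others, contains the integration formula used throughout.

\smallskip

The tools are borrowed. The integration formula is a profinite form of an
observation of G.~Glauberman \cite{Gl}. Testing a base change identity against a
lifted simple character goes back to C.~Bushnell and G.~Henniart \cite{BH1}, and
an argument like (1), with the trivial character, is used by Oi to compare
depths \cite{Oi1}. The sign in (2) is that of R.~Kottwitz \cite{Ko}. The passage
from $U(1,1)$ to $GL_2$ is that of Y.~Flicker \cite{Fl}. The similitude used in
\ref{single} and the test element $\zeta$ come from \cite{Bl3}. What is offered
here is the remark that (1), (2) and (3) determine the whole type of $\Pi$.

\section{Notation}\label{notation}

Let $F_0$ be a finite extension of $\mathbb Q_p$, $p\ne2$, with ring of integers
$\oo_0$ and residue field $k_0$ of order $q$. Let $F/F_0$ be a quadratic
extension, $z\mapsto\bar z$ its conjugation, and $\omega$ the character of
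$F_0^\x$ whose kernel is the group of norms from $F$. We write $\oo$, $\pp$,
$\varpi$ for the integers, the maximal ideal and a uniformizer of $F$, with
$\bar\varpi=-\varpi$ if $F/F_0$ is ramified. Objects attached to other fields
carry an index. Fix a Galois invariant additive character $\psi$ of $F$ of
conductor $\pp$, and a character $\mu$ of $F^\x$ extending $\omega$. We take
$\mu$ unramified if $F/F_0$ is unramified, and trivial on $1+\pp$ otherwise
(either of the two choices will do).

\smallskip

Give $F^2$ the isotropic hermitian form $\varepsilon\det(v,\bar w)$, where
$\bar\varepsilon=-\varepsilon\neq0$. Its adjoint involution is
$\sigma(g)=\tr(\bar g)-\bar g$. On $\tl G=GL_2(F)$ put
\[
\tau(g)=\sigma(g)^{-1}=(\det\bar g)^{-1}\bar g ,\qquad \N(g)=g\tau(g).
\]
Then $G=\tl G^\tau$ is $U(1,1)(F_0)$. With $\Gamma=\{1,\tau\}$, we have
$\N(g)=(g\tau)^2$ in the semidirect product $\tl G\Gamma$.

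Let $a\in\tl G$ satisfy $\sigma(a)=a$, so that $(a\tau)^2=1$ and
$a\bar a=\det a\in F_0^\x$. The matrices $h$ such that $a\bar ha^{-1}=h$ form a
quaternion algebra $D_a$ over $F_0$, and $D_1=M_2(F_0)$. If $\omega(\det a)=-1$,
then $D_a$ is a division algebra: the kernel of a nonzero singular element would
be a line stable under $v\mapsto a\bar v$, making $\det a$ a norm. The
centralizer of $a\tau$ in $\tl G$ is
\begin{equation}\label{Ga}
G_a=\{z^{-1}h \mid z\in F^\x,\ h\in D_a^\x,\ \det h=z\bar z\}.
\end{equation}
Indeed, if $y\in G_a$ then $\det y$ has norm $1$, so $\det y=\bar z/z$ for some
$z$, and $zy\in D_a$; the converse is immediate. The pair $(z,h)$ is unique up
to $F_0^\x$. The similitude group of $G=G_1$ is $F^\x GL_2(F_0)$. It contains
$F^\x G$ with index $2$, and $h\in GL_2(F_0)$ lies in $F^\x G$ exactly when
$\omega(\det h)=1$.

\smallskip

Representations are smooth, $\Ind$ is compact induction, and compact groups have
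volume $1$. If $\phi$ is a character of a compact open subgroup, $\rho^\phi$ is
the $\phi$-isotypic subspace of $\rho$. The centralizer of $\delta$ in a group
$P$ is $P^\delta$. An element of $\tl G$ is \emph{regular} if its eigenvalues are
distinct, and $g\tau$ is regular if $\N(g)$ is. The character of an irreducible
admissible representation $\rho$ of $G$, $GL_2(F_0)$ or $\tl G\Gamma$ is a
locally integrable class function $\Theta_\rho$, locally constant on the regular
set (Harish-Chandra; \cite{Cl} for $\tl G\Gamma$). We give it the value $0$ at
the other elements.

The packets of $G$ are the orbits of the similitude group \cite[\S11.1]{Ro}. Let
$\pi$ be cuspidal and alone in its packet. By \cite[\S\S4.11, 11.4, 12.5]{Ro}
(see also \cite[\S3.1]{AL}), its \emph{stable base change} is an irreducible
representation $\Pi$ of $\tl G$ which has an extension to $\tl G\Gamma$ such that
\begin{equation}\label{id}
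\Theta_\Pi(g\tau)=\Theta_\pi(x)
\end{equation}
whenever $x\in G$ is regular and $\tl G$-conjugate to $\N(g)$. We always use this
extension. The \emph{labile base change} of $\pi$ is $\Pi\cdot\mu\circ\det$.

\section{The very cuspidal packets of $U(1,1)(F_0)$.}\label{packets}

\subsection{}\label{data}
The representations in question are the irreducible cuspidal representations
$\pi=\Ind_J^G\lambda$, with $(J,\lambda)$ of one of the following two kinds
(\cite[annexe]{Bl1}, \cite[\S4.1]{Bl3}). Each involves a $\sigma$-stable
quadratic extension $E\subset M_2(F)$ of $F$ and $\tau$-stable subgroups
$\tl U_i$ of $\tl G$. We put
\[
U_i=\tl U_i\cap G,\qquad T=E^\x\cap G,\qquad T_1=T\cap(1+\pp_E).
\]

(a) \emph{Level $n=0$, with $F/F_0$ ramified.} Let $\tl U_0=GL_2(\oo)$ and
$\tl U_1=1+\varpi M_2(\oo)$. Let $E=FK$, where $K\subset M_2(F_0)$ is an
unramified quadratic extension of $F_0$ with $\oo_K\subset M_2(\oo_0)$. Put
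$J=U_0$ and $H_1=U_1$, and let $\theta$ be the trivial character of $H_1$. Then
$\lambda$ is inflated from an irreducible cuspidal representation of
$J/H_1=SL_2(k_0)$ of dimension $q-1$. These are indexed by the pairs
$\{\xi,\xi^{-1}\}$ of characters of the norm one subgroup of $k_E^\x$ with
$\xi^2\ne1$, and on that subgroup
\begin{equation}\label{sl2}
\tr\lambda(x)=-\xi(x)-\xi(x)^{-1}\qquad(x\neq\pm1).
\end{equation}

(b) \emph{Level $n>0$.} Here $E=F[b]$, where $\sigma(b)=-b$ and $b$ has valuation
$-n$ in $E$ and is minimal over $F$. The $\tl U_i$ are the congruence subgroups
of the (self-dual) chain of $\oo_E$-lattices in $F^2$. Put $m=[\frac n2]+1$ and
$m'=[\frac{n+1}2]$. The character $\psi_b(1+X)=\psi(\tr bX)$ of $\tl U_m$ is
$\tau$-invariant, because $\tau(1+X)\equiv1-\sigma(X)$ modulo $\tl U_{n+1}$. Put
\[
H_1=T_1U_m\ \subset\ J_1=T_1U_{m'}\ \subset\ J=TU_{m'},
\]
and let $\theta$ be a character of $H_1$ equal to $\psi_b$ on $U_m$. Exactly one
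irreducible representation $\eta$ of $J_1$ contains $\theta$. It is a multiple of
$\theta$ on $H_1$, and $\lambda$ is an extension of $\eta$ to $J$.

\subsection{}\label{cases}
In (b), the matrix $c=b-\frac12\tr b$ has trace $0$ and satisfies $\sigma(c)=-c$,
so it lies in $M_2(F_0)$; we put $K=F_0[c]$. In every level, then, $E/F_0$ is
biquadratic, with quadratic subfields $F$, $L=E^\sigma$ and $K$. As $p$ is odd,
exactly one of them is unramified over $F_0$. We name the three cases as in
\cite{Bl3}, after the ramification of $F/F_0$ and of $E/L$.

\smallskip

\noindent(nr-nr) \emph{$F$ is unramified.} Then $E/F$ is ramified, and $n$ is odd
by minimality.

\noindent(r-r) \emph{$L$ is unramified.} Then $\sigma$ is trivial on $k_E$ and
multiplies the unit $\varpi^nb$ by $(-1)^{n+1}$, so $n$ is odd. Here
$T=\{\pm1\}T_1$.

\noindent(r-nr) \emph{$K$ is unramified.} This includes level $0$. Fix a root of
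unity $\zeta\in K$ of order $q^2-1$. Then $\sigma(\zeta)=\zeta^q$, the element
$x_0=\N(\zeta)=\zeta^{1-q}$ has order $q+1$, and $T=\langle x_0\rangle T_1$. The
group $E^\x/F^\x(1+\pp_E)$ has order $q+1$ and is generated by $\zeta$. A power
of $x_0$ other than $\pm1$ is not scalar, so its centralizer in $\tl G$ is
$E^\x$.

\smallskip

In the first two cases $m=m'$ and $\lambda$ is a character. Moreover
\begin{equation}\label{FL}
E^\x=F^\x L^\x(1+\pp_E),
\end{equation}
since one of $F$, $L$ has residue field $k_E$ and the other contains a
uniformizer of $E$.

\subsection{}\label{gl2}
In level $0$, put $\tl H_1=\tl U_1$ and $\tl J=F^\x\tl U_0$. In positive level,
put
\[
\tl H_1=(1+\pp_E)\tl U_m\ \subset\ \tl J_1=(1+\pp_E)\tl U_{m'}\ \subset\
\tl J=E^\x\tl U_{m'}.
\]
Since $p$ is odd, a $\tau$-stable coset of a $\tau$-stable pro-$p$ group contains
a fixed point. Applied to the cosets of $E^\x\cap\tl U_i$ in $E^\x$, this gives
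$\tl H_1^\tau=H_1$ and $\tl J^\tau=J$.

We shall use two facts from the construction of the cuspidal representations of
$\tl G$. Let $\rho$ be an irreducible representation of $\tl G$.

\smallskip

(A) \cite[11.5, 14.3]{BH2} In level $0$, suppose that the space $W$ of
$\tl U_1$-fixed vectors of $\rho$ is nonzero. Either $W$ is an irreducible
cuspidal representation of $GL_2(k_0)$ and $\rho\simeq\Ind_{\tl J}^{\tl G}W$, or
$\rho$ embeds in a principal series. In the latter case $W$ embeds in a
representation of $GL_2(k_0)$ induced from a character of a Borel subgroup.

(B) \cite[15.1, 15.3, 15.6]{BH2} In positive level, let $\beta$ be $b$ or $2b$.
The elements of $\tl G$ which intertwine $\psi_\beta$ are those of $\tl J$, and
they normalize it. A character $\phi$ of $\tl H_1$ extending $\psi_\beta$ lies in
a unique irreducible representation of $\tl J_1$. If $\rho^\phi\neq0$, then
$\rho^\phi$ is stable under $\tl J$, it restricts to that representation of
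$\tl J_1$, and $\rho\simeq\Ind_{\tl J}^{\tl G}\rho^\phi$.

\subsection{}\label{single}
In case (r-nr) with $n>0$, the group $J_1^{x_0}=T_1$ acts on $\lambda$ by
scalars. Corollary \ref{cor}(ii) therefore gives
\begin{equation}\label{nonzero}
\tr\lambda(x_0)\ne0 .
\end{equation}

\begin{Proposition}
In all cases:

(i) the representation of $J$ on $\pi^\theta$ is $\lambda$;

(ii) $\pi$ is alone in its packet.
\end{Proposition}

\begin{proof}
(i) By Mackey's decomposition, it is enough to show that $g\in G$ lies in $J$ if
$\theta$ occurs in the representation $u\mapsto\lambda(gug^{-1})$ of
$H_1\cap g^{-1}Jg$.

Let $n>0$. The character $u\mapsto\psi_b(u)^{-1}\psi_b(gug^{-1})$ of
$P=\tl U_m\cap g^{-1}\tl U_mg$ is $\tau$-invariant, and trivial on $P^\tau$ by
hypothesis. By Lemma \ref{lem} it is trivial. So $g\in\tl J\cap G=J$ by (B).

Let $n=0$ and write $g=z^{-1}h$ as in \eqref{Ga}. If $g\notin J$, then
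$h\notin F_0^\x GL_2(\oo_0)$. The Cartan decomposition of $h$ shows that
$J\cap gH_1g^{-1}$ contains a $GL_2(\oo_0)$-conjugate of
$\left(\begin{smallmatrix}1&0\\ \oo_0&1\end{smallmatrix}\right)$. Being cuspidal,
$\lambda$ has no nonzero vector fixed by such a group.

(ii) As $K\not\simeq F$, there is $y\in K^\x$ with $\omega(\det y)=-1$. It
normalizes $J$, $H_1$ and $\theta$, and it is enough to show that
${}^y\lambda\simeq\lambda$. Since $y$ centralizes $T$, the two representations
have the same trace on $T$. This suffices in level $0$, by \eqref{sl2}, and in the
cases (nr-nr) and (r-r), where $\lambda$ is a character of $TH_1$. In the
remaining case both extend $\eta$, so they differ by a character of $J/J_1$.
This group is generated by $x_0$, and the character is trivial by
\eqref{nonzero}.
\end{proof}

\subsection{}\label{compact}
Extend the central character $\omega_\pi$ of $\pi$ to a character $\Omega$ of
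$F^\x$, and thereby $\pi$ to $F^\x G$. By Proposition \ref{single}(ii), it extends
further to $F^\x GL_2(F_0)$. The restriction $\pi_0$ of this extension to
$GL_2(F_0)$ is irreducible and cuspidal, and
\begin{equation}\label{pi0}
\Theta_\pi(z^{-1}h)=\Omega(z)^{-1}\Theta_{\pi_0}(h)
\qquad(h\in GL_2(F_0),\ \det h=z\bar z).
\end{equation}
In particular $\Theta_\pi(x)$ depends only on the characteristic polynomial of
$x$. We may thus write $\Theta_\pi(y)$ for any $y\in\tl G$ having the
characteristic polynomial of an element of $G$. By \eqref{Ga}, this includes the
elements of every $G_a$.

\begin{Proposition}
Suppose that $\sigma(a)=a$ and $\omega(\det a)=-1$. There is a finite dimensional
representation $\pi_a$ of $G_a$ such that $\Theta_\pi(y)=-\tr\pi_a(y)$ for every
non-scalar $y\in G_a$.
\end{Proposition}

\begin{proof}
As $D_a$ is a division algebra, its non-scalar elements are regular. By
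\cite[Th.~15.1, Prop.~15.5]{JL}, there is a finite dimensional representation
$\pi_0'$ of $D_a^\x$, with the same central character as $\pi_0$, such that
$\tr\pi_0'(h')=-\Theta_{\pi_0}(h)$ when $h'$ and $h$ are regular with the same
characteristic polynomial. Put $\pi_a(z^{-1}h')=\Omega(z)^{-1}\pi_0'(h')$, and
apply \eqref{Ga} and \eqref{pi0}.
\end{proof}

\section{Stable base change of the very cuspidal packets.}

We first define the representation $\tl\Lambda$ of $\tl J$ which appears in the
theorem. We then compute three traces on the stable base change $\Pi$ of $\pi$,
and compare. Put $\tl\omega_\pi(z)=\omega_\pi(z/\bar z)$ for $z\in F^\x$.

\subsection{Construction in level $0$.}\label{con0}
Let $\tl\theta$ be the trivial character of $\tl H_1$. The irreducible cuspidal
representations of $GL_2(k_0)$ are indexed by the pairs $\{\nu,\nu^q\}$ of
distinct characters of $k_E^\x$. The central character is $\nu|_{k_0^\x}$ and the
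trace at $\zeta$ is $-\nu(\zeta)-\nu(\zeta)^q$ \cite[6.4]{BH2}. The character
$\tl\xi(t)=\xi(t^{1-q})$ satisfies $\tl\xi^q=\tl\xi^{-1}\ne\tl\xi$. We define
$\tl\Lambda$ by inflating the corresponding representation to $\tl U_0$ and
setting $\tl\Lambda(\varpi)=\omega_\pi(-1)$. Its central character is
$\tl\omega_\pi$, which is trivial on $\oo^\x$.

\subsection{Construction in positive level.}\label{con}
Put
\[
\tl\theta(tu)=\theta(\N(t))\,\psi_b(u)^2\qquad(t\in1+\pp_E,\ u\in\tl U_m).
\]
As $\psi_b$ is invariant under $E^\x$ and $\tau$, this is a well defined character
of $\tl H_1$, invariant under $E^\x$ and $\tau$. It extends $\psi_{2b}$ and equals
$\theta^2$ on $H_1$. (By Lemma \ref{lem}, it is thus the composite of $\theta$
with the cyclic norm, as in \cite{Bl3}.) Let $\tl\eta$ be the irreducible
representation of $\tl J_1$ containing $\tl\theta$. Let
$S=\zeta^{(q+1)/2}F^\x(1+\pp_E)$ in case (r-nr), and $S=\emptyset$ otherwise.

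\begin{Lemma}
Up to isomorphism, exactly one representation $\tl\Lambda$ of $\tl J\Gamma$
extends $\tl\eta$, is given by $\tl\omega_\pi$ on $F^\x$, and satisfies
\begin{equation}\label{def}
\tr\tl\Lambda(t\tau)=\tr\lambda(\N(t))\qquad(t\in E^\x\setminus S).
\end{equation}
\end{Lemma}

\begin{proof}
In the cases (nr-nr) and (r-r) we have $\tl\eta=\tl\theta$. The only solution is
the character given by $\tl\Lambda(\tau)=1$ and
\begin{equation}\label{odd}
\tl\Lambda(tu)=\lambda(\N(t))\,\tl\theta(u)\qquad(t\in E^\x,\ u\in\tl H_1).
\end{equation}
In case (r-nr), two solutions differ by a character of $\tl J\Gamma/F^\x\tl J_1$.
This group is generated by $\tau$ and $\zeta\tau$, where the prescribed traces
$\dim\lambda$ and $\tr\lambda(x_0)$ are nonzero by \eqref{nonzero}. Uniqueness
follows. A solution is exhibited in \ref{even}, by an argument which does not
presuppose one.
\end{proof}

\begin{Remark}
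This is the definition of \cite[Lemme 4.3]{Bl3}, except that \eqref{def} is stated
there for all $t\in E^\x$. We shall see in \ref{even} that it fails on $S$. Since
$t=1$ and $t=\zeta$ already give uniqueness, omitting $S$ does not change which
representation is meant.
\end{Remark}

\subsection{Three traces.}\label{three}
In every level, let $\Lambda=\Pi^{\tl\theta}$. This finite dimensional space is
stable under $E^\x$ and $\tau$.

\begin{Proposition}\mbox{}

(i) $\tr\Lambda(\tau)=\dim\lambda$.

(ii) If $a\in L^\x$ and $\omega(\det a)=-1$, then $\tr\Lambda(a\tau)\le0$.

(iii) In case (r-nr), if $t$ is a power of $\zeta$ and $\N(t)\ne\pm1$, then
$\tr\Lambda(t\tau)=\tr\lambda(\N(t))$.
\end{Proposition}

\begin{proof}
Let $\delta$ be $\tau$, $a\tau$ or $t\tau$. It has finite order prime to $p$. Put
$x=\delta^2$ and $C=\tl H_1^\delta$. Let $\vartheta$ be the unique character of
the pro-$p$ group $\tl H_1$ whose square is $\tl\theta$; it restricts to $\theta$
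on $H_1$. For $u\in C$ we have $(u\delta)^2=u^2x$. By Corollary \ref{cor}(i) and
\eqref{id},
\[
\tr\Lambda(\delta)=\int_C\Theta_\Pi(u\delta)\,\tl\theta(u)^{-1}du
=\int_C\Theta_\pi(u^2x)\,\vartheta(u^2)^{-1}du .
\]
Squaring permutes every finite quotient of $C$, so it preserves Haar measure, and
\begin{equation}\label{key}
\tr\Lambda(\delta)=\int_C\Theta_\pi(ux)\,\vartheta(u)^{-1}du .
\end{equation}

(i) Here $x=1$ and $C=H_1$. The integral is $\dim\pi^\theta$, which is
$\dim\lambda$ by Proposition \ref{single}(i).

(ii) Here $x=1$ and $C$ is open in $G_a$, where the scalars have measure zero. By
Proposition \ref{compact}, the integral is the negative of the multiplicity of
$\vartheta|_C$ in $\pi_a$.

(iii) The group $C$ centralizes $x=\N(t)$, so it lies in $E^\x$, on which $\delta$
acts as $\tau$. Hence $C=E^\x\cap H_1=H_1^x$. By Corollary \ref{cor}(i), applied
now to $\pi$, $H_1$ and $x$, the integral is the trace of $x$ on
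$\pi^\theta=\lambda$.
\end{proof}

By (i), $\Lambda\ne0$, and $\Theta_\Pi$ does not vanish identically on $G\tau$.
Replacing $g$ by $zg$ in \eqref{id} then shows that \emph{the central character of
$\Pi$ is $\tl\omega_\pi$}.

\subsection{Description of the base changes.}\label{main}
In case (r-r), let $\chi$ be the character of order $2$ of $J/J_1$, and $\tl\chi$
the character of $\tl J/\tl J_1$ equal to $\chi\circ\N$ on $E^\x$.

\begin{Theorem}[Blasco]
Let $\pi=\Ind_J^G\lambda$ be a very cuspidal representation of $G$, as in
\ref{data} (a) or (b), and let $\tl\pi=\Ind_{\tl J}^{\tl G}\tl\Lambda$.

(i) If $F/F_0$ is unramified, the labile base change of $\pi$ is $\tl\pi$ and its
stable base change is $\tl\pi\cdot\mu^{-1}\circ\det$.

(ii) If $F/F_0$ and $E/L$ are ramified, put
$\tl\pi'=\Ind_{\tl J}^{\tl G}\tl\Lambda\tl\chi$. The labile and stable base changes
of $\pi$ are respectively $\tl\pi$ and $\tl\pi\cdot\mu^{-1}\circ\det$ if
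$q\equiv1\bmod4$, and $\tl\pi'$ and $\tl\pi'\cdot\mu^{-1}\circ\det$ if
$q\equiv3\bmod4$.

(iii) If $F/F_0$ is ramified and $E/L$ is unramified, in particular in level $0$,
the stable base change of $\pi$ is $\tl\pi$ and its labile base change is
$\tl\pi\cdot\mu\circ\det$.
\end{Theorem}

The proof occupies the next three paragraphs. In positive level, since
$\Lambda\neq0$, fact (B) shows that $\Lambda$ is a representation of $\tl J\Gamma$
extending $\tl\eta$ and that $\Pi\simeq\Ind_{\tl J}^{\tl G}\Lambda$. It remains to
identify $\Lambda$.

\subsection{}
Consider the cases (nr-nr) and (r-r). Then $\Lambda$ is a character, and
$\Lambda(\tau)=1$ by Proposition \ref{three}(i). Let $a\in L^\x$ satisfy
$\omega(\det a)=-1$. As $(a\tau)^2=1$, the number $\Lambda(a)=\Lambda(a\tau)$ is a
sign, and it is $-1$ by Proposition \ref{three}(ii). On $L^\x$ the determinant is
the norm to $F_0$, and $L\not\simeq F$. So these elements $a$ form the complement
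of a subgroup of index $2$, and they generate $L^\x$. Hence
$\Lambda\cdot\mu\circ\det$ is trivial on $L^\x$.

Write $\Lambda\cdot\mu\circ\det=\tl\Lambda\kappa$ on $\tl J$, so that the labile
base change is $\Ind_{\tl J}^{\tl G}\tl\Lambda\kappa$. By \eqref{odd}, the character
$\kappa$ is trivial on $L^\x\tl H_1$. Comparing central characters, it equals
$\mu^2$ on $F^\x$. By \eqref{FL}, these two properties determine $\kappa$.

In case (nr-nr), $\mu^2=1$ and $\kappa=1$. In case (r-r), $\mu^2$ is trivial on
$\oo^\x=\oo_0^\x(1+\pp)$, and
\[
\mu(\varpi)^2=\omega(-\varpi\bar\varpi)=\omega(-1)=(-1)^{(q-1)/2}.
\]
Now $\tl\chi$ is trivial on $\oo^\x L^\x\tl H_1$ and
$\tl\chi(\varpi)=\chi(-1)=-1$. Thus $\kappa=\tl\chi^{(q-1)/2}$. This proves (i)
and (ii).

\subsection{}\label{even}
Consider the case (r-nr) with $n>0$. By Proposition \ref{three}(i) and (iii),
$\Lambda$ satisfies \eqref{def} at $t=\zeta^i$ for $0\le i\le q$,
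$i\ne\frac{q+1}2$. For $y\in F^\x(1+\pp_E)$, the operators $\Lambda(y)$ and
$\lambda(\N(y))$ are given by the same scalar. So $\Lambda$ satisfies \eqref{def}
on all of $E^\x\setminus S$. This gives the existence in Lemma \ref{con}, with
$\tl\Lambda=\Lambda$, and proves (iii) in positive level.

\begin{Remark}
The element $a=\varpi\zeta^{(q+1)/2}$ lies in $S\cap L$, and
$\det a=\varpi\bar\varpi\,\zeta^{q+1}$ is not a norm from $F$. Hence
$\tr\tl\Lambda(a\tau)\le0$, whereas $\tr\lambda(\N(a))=\dim\lambda$. This is why
$S$ must be omitted.
\end{Remark}

\subsection{}
Consider level $0$. Then $\Lambda$ is a representation of $GL_2(k_0)$ with trivial
central character. As $\tau$ acts on $GL_2(k_0)$ by $g\mapsto(\det g)^{-1}g$, the
involution $\Lambda(\tau)$ commutes with this representation. Proposition
\ref{three} and \eqref{sl2} give
\begin{equation}\label{zero}
\tr\Lambda(\tau)=q-1,\qquad
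\tr\Lambda(\zeta\tau)=-\tl\xi(\zeta)-\tl\xi(\zeta)^{-1}.
\end{equation}
The second number has absolute value less than $2$, since
$\tl\xi(\zeta)=\xi(x_0)\ne\pm1$.

Suppose that $\Lambda$ embeds in a representation induced from a character of a
Borel subgroup. The latter is either irreducible of dimension $q+1$, or of the form
$\phi\oplus\phi\,\mathrm{St}$, where $\phi$ is a character and $\mathrm{St}$ is the
Steinberg representation, of dimension $q$. Now $\tau$ acts by a sign on each
constituent of $\Lambda$. The first equality of \eqref{zero} therefore forces
$\Lambda=\phi\oplus\phi\,\mathrm{St}$, with signs $-1$ and $+1$. As
$\tr\mathrm{St}(\zeta)=-1$, we get $\tr\Lambda(\zeta\tau)=-2\phi(\zeta)$, a
contradiction.

By (A), $\Lambda$ is thus irreducible and cuspidal, and
$\Pi\simeq\Ind_{\tl J}^{\tl G}\Lambda$. The operator $\Lambda(\tau)$ is a scalar,
equal to $1$ by \eqref{zero}. Let $\{\nu,\nu^q\}$ be the pair attached to
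$\Lambda$. Since $\nu$ is trivial on $k_0^\x$, we have $\nu^q=\nu^{-1}$, and
\eqref{zero} reads
\[
\nu(\zeta)+\nu(\zeta)^{-1}=\tl\xi(\zeta)+\tl\xi(\zeta)^{-1}.
\]
As $\zeta$ generates $k_E^\x$, it follows that $\nu=\tl\xi^{\pm1}$. So $\Lambda$ and
$\tl\Lambda$ are isomorphic on $\tl U_0$. They have the same central character, so
they are isomorphic on $\tl J$. The theorem is proved. \qed

\section{Traces on cosets of pro-$p$ groups.}

\subsection{}\label{lem}
The following is the profinite form of a fact underlying the Glauberman
correspondence \cite{Gl}.

\begin{Lemma}
Let $P$ be a pro-$p$ group, $\alpha$ a continuous automorphism of $P$ of finite
order prime to $p$, and $P^\alpha$ its group of fixed points. The map
\[
P\x P^\alpha\longrightarrow P,\qquad(h,u)\longmapsto hu\,\alpha(h)^{-1}
\]
is surjective and carries Haar measure to Haar measure.
\end{Lemma}

\begin{proof}
Suppose first that $P$ is finite, and work in $P\rtimes\langle\alpha\rangle$. We
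count the ways of writing a given $y\in P\alpha$ as $h(u\alpha)h^{-1}$. Write
$y=vs=sv$, with $v$ of $p$-power order and $s$ of order prime to $p$. Then $v\in P$
and $s\in P\alpha$. This decomposition being unique, $y=h(u\alpha)h^{-1}$ amounts to
\[
s=h\alpha h^{-1},\qquad u=h^{-1}vh .
\]
The subgroups $\langle s\rangle$ and $\langle\alpha\rangle$ are complements of $P$,
hence conjugate under $P$ by the Schur--Zassenhaus theorem. Since $s\in P\alpha$,
the first equation has a solution, and its solutions form a coset of $P^\alpha$.
For each of them, $h^{-1}vh$ lies in $P^\alpha$. So every fibre has $|P^\alpha|$
elements.

In general, apply this to the quotients $P/Q$, with $Q$ open, normal and
$\alpha$-stable. The map $P^\alpha\to(P/Q)^\alpha$ is onto, by compactness and
because fixed points of a coprime action lift from quotients
\cite[Cor.~3.28]{Is}. So the inverse image of each coset of $Q$ has measure
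$[P:Q]^{-1}$. This proves the assertion on measures. The image is dense and
compact, hence equal to $P$.
\end{proof}

\subsection{}\label{cor}
Let $P$ be an open pro-$p$ subgroup of $G$ or of $\tl G\Gamma$, and $\delta$ an
element of the same group which normalizes $P$ and has finite order prime to $p$.

\begin{Corollary}\mbox{}

(i) Let $\rho$ be an irreducible admissible representation of the ambient group,
and $\phi$ a character of $P$ fixed by $\delta$. Then
\[
\tr\bigl(\rho(\delta)\mid\rho^\phi\bigr)
=\int_{P^\delta}\Theta_\rho(u\delta)\,\phi(u)^{-1}du .
\]

(ii) Let $\rho$ be a representation of $P\langle\delta\rangle$ which is irreducible
on $P$, and on which $P^\delta$ acts by scalars. Then $|\tr\rho(\delta)|=1$.
\end{Corollary}

\begin{proof}
Let $\alpha$ be conjugation by $\delta$. Let $f$ be an integrable Borel function on
$P$ such that $f(hg\alpha(h)^{-1})=f(g)$ for all $g,h\in P$. By the lemma, $f$ is
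integrable on $P^\delta$ and $\int_Pf=\int_{P^\delta}f$.

For (i), take $f(g)=\Theta_\rho(g\delta)\phi(g)^{-1}$. Its integral over $P$ is the
left hand side, because $\int_P\phi(g)^{-1}\rho(g)\,dg$ is the projection onto
$\rho^\phi$.

For (ii), take $f(g)=|\tr\rho(g\delta)|^2$. Its integral over $P$ is $1$ by Schur's
orthogonality relations, $\rho(\delta)$ being unitary. On $P^\delta$ it is
constant, equal to $|\tr\rho(\delta)|^2$.
\end{proof}

\end{document}
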